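\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm}

\def\wh{\widehat}
\def\wt{\widetilde}
\def\lra{\longrightarrow}
\def\SC{\mathcal C}
\def\SD{\mathcal D}
\def\SE{\mathcal E}
\def\SF{\mathcal F}
\def\SI{\mathcal I}
\def\SJ{\mathcal J}
\def\SQ{\mathcal Q}
\def\SU{\mathcal U}
\newcommand{\BH}{\mathbf H}
\newcommand{\BR}{\mathbf R}
\newcommand{\BT}{\mathbf T}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DC}{\operatorname{DiffChar}}
\newcommand{\Hol}{\mathbf{Hol}}
\newcommand{\per}[2]{\langle #1,\,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{note}{Note}

\begin{document}

\title{From Periods to Holonomy --- Sparks and Differential Characters}
\author{Claude}
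\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harvey and Lawson that sparks,
hypersparks, grundles and holonomy maps all describe the differential
characters of Cheeger and Simons. One formula defines the isomorphism for
every kind of spark, so the spark complexes need not be compared with each
other. The one geometric lemma is proved by rounding coordinates to integers.
We also show that a further model, built from current cochains, needs a
correction, and we prove the corrected statement.
\end{abstract}

\maketitle

\section*{Contents}

\quad1. Sparks with Periods

\quad2. Rounding

\quad3. Differential Characters

\quad4. Sparks, Hypersparks and Grundles

\quad5. Holonomy Maps

\quad6. Further Spark Complexes

\section*{Introduction}

The aim of this paper is to derive the equivalence of the various theories of
differential characters directly from the corresponding fact about ordinary
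cohomology. Let $X$ be a smooth manifold and put $\BT=\BR/\BZ$. Write
$C_k(X)$, $Z_k(X)$ and $H_k(X)$ for the smooth singular chains, cycles and
homology with integer coefficients. Following [CS], let $\DC^k(X)$ be the
group of homomorphisms $h:Z_k(X)\to\BT$ for which there is a smooth
$(k+1)$-form $\phi$, the {\bf curvature}, satisfying the {\bf boundary rule}
$$
h(\partial c)\ \equiv\ \int_c\phi \pmod\BZ\qquad\text{for all }c\in C_{k+1}(X).
$$
Harvey and Lawson [HL] compare this group with
(DFS) de Rham--Federer spark classes,
(HS) hyperspark classes,
(SHS) smooth hyperspark classes,
(GR) gauge classes of grundles,
(CHS) cochain hyperspark classes,
(CSCS) Cheeger--Simons spark classes, and
(HM) holonomy maps.
The definitions are recalled below. Their result is the following.

\begin{main}
For every $k\ge0$, each of these seven groups is canonically isomorphic to
$\DC^k(X)$. The isomorphisms preserve curvature, are functorial, and commute
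with the natural maps between the theories.
\end{main}

Our proof imitates a way of computing the holonomy of a connection $a$ on a
line bundle around a loop $z$. Near the loop the curvature has a primitive
$\theta$. The connection $a-\theta$ is flat, so its holonomy is a topological
period $\per{a-\theta}z$, and one adds back the integral of $\theta$:
$$
\boxed{\ h_a(z)\ =\ \int_z\theta\ +\ \per{a-\theta}{z}\ }
$$
This formula makes sense in every degree and for every kind of spark. It never
asks us to restrict $a$ to the cycle, so currents are no harder to handle than
cochains.

In \S1 we list the properties of periods that are needed. In \S2 we prove the
geometric lemma which supplies $\theta$. In \S3 we show that $a\mapsto h_a$ is
an isomorphism. In \S4 we observe that classical cohomology theory provides
periods for the first six theories.

In \S5 we treat holonomy maps. For these [HL] appeals to de Rham's theorem that
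current chains compute integral homology. Here that theorem is deduced from the
lemma of \S2.

In \S6 we discuss (CCS) current cochain spark classes, whose equivalence with
the other theories is sketched in [HL, \S10]. {\sl With the definition given
there, the equivalence fails on the 2-torus.} It holds if the cochains are taken
with values in $\BT$.

A word on earlier work is in order. Sparks go back to [GS] and [Ha], and were
developed in [HLZ]. The proof in [HL] establishes an algebraic comparison
theorem and applies it along the chain
\begin{equation}
\text{DFS}\ \lra\ \text{HS}\ \longleftarrow\ \text{SHS}\ \lra\ \text{CHS}\
\longleftarrow\ \text{CSCS}.\tag{0.1}
\end{equation}
Separate arguments then lead to characters and to holonomy maps. Mapping cones
and Deligne hypercohomology (cf.\ [Br], [HoS], [Hao]) streamline the algebra,
but one must still connect each model to singular cochains by maps of
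complexes, and holonomy maps still need their own geometric input.

Closest to ours are the proofs which evaluate a class near a cycle, after
representing it there by a smooth form. That idea appears in [HLZ] and in Bunke
[Bu], and it is the basis of the uniqueness theorem of Simons and Sullivan
[SS]. Their argument starts from the full character diagram on every open set.
It uses triangulations to find neighborhoods with no integral cohomology above
degree $k$, and it obtains the boundary rule from two results on embedded
pseudomanifolds [SS, Facts 2.1--2.3]. B\"ar and Becker [BB] use stratifolds
instead. Three things make the present argument shorter. We assume nothing about
spark groups, only about ordinary cohomology. Near the cycle we need only a
primitive of one closed form. And the boundary rule, which is the hard step in
[SS], follows at once from barycentric subdivision. Our final check of
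bijectivity is the five lemma step of [SS], written out.

\begin{note}
Manifolds are second countable, and need not be compact or orientable. Currents
are twisted by the orientation sheaf, so that forms are currents. We use textbook
results on ordinary cohomology, and the basic properties of integrally flat
currents stated in \S4. These are also taken as known in [HL]. No theorem about
spark classes or differential characters is quoted.
\end{note}

\section{Sparks with Periods}

Let $\SE^*$ be the sheaves of smooth forms on $X$. We shall use the following
observation several times.
\begin{equation}
\text{\sl A form of positive degree with integer integrals over all simplices is
zero.}\tag{$*$}
\end{equation}
Indeed, the integral varies continuously to $0$ as a simplex is shrunk to a
vertex.

A {\bf spark complex} in the sense of [HL] is a cochain complex $F^*$ with
subcomplexes $E^*$ and $I^*$, such that $E^*\subset F^*$ is a quasi-isomorphism
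and $E^q\cap I^q=0$ for $q>0$. In all our examples $E^*=\SE^*(X)$. The spark
classes of degree $k$ are the solutions $a\in F^k$ of $da=\phi-r$, with
$\phi\in E^{k+1}$ and $r\in I^{k+1}$, taken modulo $dF^{k-1}+I^k$. In terms of
$Q^*(X)=F^*/I^*$ this group is simply
\begin{equation}
\wh\BH^k(Q)\ =\
\frac{\{a\in Q^k(X)\,:\,da=\phi\ \text{ for some }\phi\in\SE^{k+1}(X)\}}
{dQ^{k-1}(X)}.\tag{1.1}
\end{equation}
Here and below a form and its image in $Q^*$ are denoted by the same letter.

\setcounter{thm}{1}
\begin{defn}
A {\bf complex with periods} on $X$ consists of a presheaf $Q^*$ of cochain
complexes of abelian groups, a chain map of presheaves $\SE^*\to Q^*$, and
biadditive pairings
$$
\per{\cdot}{\cdot}:H^q(Q^*(V))\times H_q(V)\lra\BT
\qquad(V\subset X\text{ open},\ q\ge0)
$$
with the following properties.

\smallskip
(A) If $W\subset V$ and $z$ is a cycle in $W$, then $\per{u|_W}z=\per uz$.

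(B) If $\theta$ is a closed form on $V$, then $\per\theta z=\int_z\theta$ mod
$\BZ$.

(C) For $V=X$ the pairing gives an isomorphism
$H^q(Q^*(X))\cong\Hom(H_q(X),\BT)$.

(D) The map $\SE^q(X)\to Q^q(X)$ is injective for $q>0$.
\end{defn}

For any such $Q^*$ we define $\wh\BH^k(Q)$ by (1.1), and we call the elements of
the numerator {\bf sparks}. By (D), the {\bf curvature} $\phi$ of a spark is
unique and closed.

\section{Rounding}

The {\bf support} $|c|$ of a chain is the union of the images of its simplices.
The following lemma is a crude, smooth version of the Federer--Fleming
deformation [FF]. The use of projections of measure zero to achieve general
position also occurs in [SS, Fact 2.1].

\begin{lem}
Let $K\subset X$ be a finite union of images of smooth $k$-simplices. Then $K$
has an open neighborhood $W$ whose inclusion into $X$ is smoothly homotopic to a
map $g:W\to X$ which has rank $\le k$ everywhere and factors continuously
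through a polyhedron $P$ of dimension $\le k$. In particular, every closed
$(k+1)$-form on $X$ is exact on $W$.
\end{lem}

\begin{proof}
Embed $X$ in $\BR^m$, $m>k$, and let $\pi:N\to X$ be a smooth retraction of an
open neighborhood. Use the maximum norm, and dilate so that $N$ contains all
points within distance $3$ of $K$.

The projection of $K$ to any coordinate $(k+1)$-plane has measure zero. Hence,
after almost any translation of the embedding, no point of $K$ has $k+1$
coordinates in $\BZ+\frac12$. By compactness there is a $\delta\in(0,\frac12)$
such that each point of $K$ has at most $k$ coordinates at distance $\le\delta$
from $\BZ+\frac12$. This is an open condition. Let $W$ be the set of points of
$X$ which satisfy it and lie at distance $<1$ from $K$.

Choose a smooth nondecreasing function $s:\BR\to\BR$ with $s(t)=n$ whenever
$n\in\BZ$ and $|t-n|\le\frac12-\delta$. Then $|s(t)-t|\le1$. Put
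$$
S(x)=(s(x_1),\dots,s(x_m)).
$$
Near each point of $W$, all but at most $k$ components of $S$ are constant
integers. So $S|_W$ has rank $\le k$ and takes values in the $k$-skeleton of the
unit cubical grid. Let $P$ be the union of the closed cells of this skeleton
which meet $S(W)$; it lies in $N$. Take $g=\pi\circ S|_W$, with the homotopy
$\pi((1-t)x+tS(x))$.

Finally, a closed $(k+1)$-form $\phi$ is cohomologous on $W$ to $g^*\phi=0$.
\end{proof}

\section{Differential Characters}

Let $Q^*$ be a complex with periods, let $a\in Q^k(X)$ be a spark with curvature
$\phi$, and let $z\in Z_k(X)$. By Lemma 2.1 there are an open set
$V\supset|z|$ and a form $\theta\in\SE^k(V)$ with $d\theta=\phi$ on $V$. Then
$a|_V-\theta$ is closed in $Q^k(V)$, and we define the {\bf holonomy} of $a$ on
$z$ by
\begin{equation}
h_a(z)\ =\ \int_z\theta\ +\ \per{a|_V-\theta}{z}\ \in\ \BT.\tag{3.1}
\end{equation}

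\setcounter{thm}{1}
\begin{thm}
For every complex with periods, $a\mapsto h_a$ is a curvature preserving
isomorphism
$$
\wh\BH^k(Q)\ \cong\ \DC^k(X).
$$
\end{thm}

\begin{proof}
{\bf Well defined:} By (A), two choices $(V,\theta)$ and $(V',\theta')$ may be
compared on $V\cap V'$. There $\theta-\theta'$ is closed, and the two values
differ by $\int_z(\theta-\theta')-\per{\theta-\theta'}z$, which is zero by (B).
By Lemma 2.1 a single $V$ serves for any two cycles and any two sparks, so
$h_a(z)$ is additive in $z$ and in $a$. If $da=0$ we may take $V=X$ and
$\theta=0$, which gives
\begin{equation}
h_a(z)=\per az\qquad\text{when }da=0.\tag{3.3}
\end{equation}
In particular $h_{db}=0$, so $h_a$ depends only on the class of $a$.

\medskip\noindent
{\bf The boundary rule:} Suppose first that $\tau$ is a $(k+1)$-simplex in a
coordinate ball. We may take this ball for $V$. Since $\partial\tau$ bounds in
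$V$, the period in (3.1) vanishes, and
$h_a(\partial\tau)=\int_{\partial\tau}\theta=\int_\tau\phi$.

Next, barycentric subdivision of a cycle $z$ changes neither its integrals nor
its homology class in $V$, so it does not change $h_a(z)$. Given
$c\in C_{k+1}(X)$, subdivide it repeatedly to get a chain $c'$ each of whose
simplices lies in a coordinate ball. Subdivision commutes with $\partial$, so
$$
h_a(\partial c)=h_a(\partial c')=\int_{c'}\phi=\int_c\phi\pmod\BZ.
$$
Thus $h_a$ is a differential character with curvature $\phi$.

\medskip\noindent
{\bf One-to-one:} If $h_a=0$, then $\phi=0$ by the boundary rule and $(*)$. By
(3.3) and (C), $a$ is exact.

\medskip\noindent
{\bf Onto:} Let $h$ be a character with curvature $\phi$. By the boundary rule
$\phi$ has integer integrals over cycles. Hence $d\phi$ has integer integrals
over all simplices, and $d\phi=0$ by $(*)$. By (B) and (C) in degree $k+1$, we
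have $\phi=da$ for some $a\in Q^k(X)$. Now $h-h_a$ vanishes on boundaries. By
(C) and (3.3) it equals $h_u$ for some closed $u\in Q^k(X)$. Therefore
$h=h_{a+u}$.
\end{proof}

\setcounter{thm}{3}
\begin{rem}[{\bf Naturality}]
Let $f:Y\to X$ be smooth, and let $Q_X^*$ and $Q_Y^*$ be complexes with periods
on $X$ and $Y$. Suppose we have chain maps $f^*:Q_X^*(V)\to Q_Y^*(f^{-1}V)$
which commute with restriction, agree with the pull-back of forms, and satisfy
$\per{f^*u}z=\per u{f_*z}$. Then
$$
h_{f^*a}(z)=h_a(f_*z).
$$
To see this, choose $(V,\theta)$ with $V\supset f(|z|)$, and use
$(f^{-1}V,f^*\theta)$ on $Y$. The case $f=\mathrm{id}$ says that any map of
complexes which respects forms and periods respects holonomy.
\end{rem}

\begin{rem}
Definition 1.2 and the proof of Theorem 3.2 work equally well with
$\BT=\BR/\Lambda$ for a proper subgroup $\Lambda\subset\BR$. Such a subgroup
contains no interval, so $(*)$ still holds.
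\end{rem}

\section{Sparks, Hypersparks and Grundles}

To apply Theorem 3.2 we need only recall where periods come from.

\medskip\noindent
{\bf Cheeger--Simons sparks.} Here $F^*$ and $I^*$ are the real and the integer
singular cochains. Since chain groups are free, $F^*/I^*=Q^*(X)$ for
$Q^*(V)=\Hom(C_*(V),\BT)$. Forms map to $Q^*$ by integration, and the period
pairing is evaluation. Properties (A) and (B) are evident, (C) holds because
$\BT$ is divisible, and (D) is $(*)$. Formula (3.1) reduces to $h_a(z)=a(z)$.

\medskip\noindent
{\bf The other five theories.} For an open cover $\SU$ and a complex of sheaves
$\SF^*$, let $\check C^*(\SU,\SF)$ be the total complex of $C^p(\SU,\SF^q)$,
with differential $d+(-1)^q\delta$. The remaining spark complexes are
$$
F^*=\check C^*(\SU,\SF),\qquad I^*=\check C^*(\SU,\SI),\qquad
E^*=\SE^*(X)\subset C^0(\SU,\SF^*),
$$
for the following data. A cover is {\sl good} if its nonempty finite
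intersections $U_J$ are contractible.
$$
\begin{array}{l|l|l|l}
 &\SF^*&\SI^*&\SU\\ \hline
\text{DFS}&\text{currents }{\SD'}^*&\text{integrally flat currents }I\SF^*&\{X\}\\
\text{HS}&{\SD'}^*&I\SF^*&\text{good}\\
\text{SHS}&\SE^*&\BZ,\text{ in degree }0&\text{good}\\
\text{CHS}&\text{germs of real cochains }\SC^*_\BR&
\text{germs of integer cochains }\SC^*_\BZ&\text{good}
\end{array}
$$
(An integrally flat current is one of the form $T+dT'$ with $T,T'$ locally
rectifiable.) In each row put
\begin{equation}
\SQ^*=\SF^*/\SI^*,\qquad Q^*(V)=\check C^*(\SU\cap V,\SQ).\tag{4.1}
\end{equation}
In the third row, $e^{2\pi i(\cdot)}$ identifies $\SQ^*=\SE^*/\BZ$ with the
complex
$$
\SE_{S^1}\xrightarrow{\ \frac1{2\pi i}d\log\ }\SE^1\lra\SE^2\lra\cdots,
$$
where $\SE_{S^1}$ is the sheaf of smooth circle valued functions. A
{\bf grundle} is by definition a spark in the resulting \v Cech complex $Q^*(X)$,
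and {\bf gauge equivalence} is congruence modulo coboundaries. So this row
accounts for GR as well as SHS.

We use three classical facts.

\smallskip
(i) The complexes $\SE^*$ and ${\SD'}^*$ are resolutions of $\BR$, and $I\SF^*$
is a resolution of $\BZ$, by sheaves which are acyclic on every open set. A
smooth, integrally flat current of positive degree is zero. (See [deR],
[HZ, Appendix A], [HLZ, \S1].)

\smallskip
(ii) For an abelian group $G$, the sheaves $\SC^*_G$ of germs of smooth singular
cochains form a fine resolution of $G$, and $\Hom(C_*(V),G)\to\SC^*_G(V)$ is a
quasi-isomorphism [W, Ch.~5]. This identifies the sheaf cohomology $H^q(V,\BT)$
with $\Hom(H_q(V),\BT)$. It also shows that $\BZ$ is acyclic on contractible open
sets.

\smallskip
(iii) (Leray) For any resolution $\SQ^*$ of $\BT$ and any open cover $\SU$,
there are canonical maps
$$
H^q(\check C^*(\SU\cap V,\SQ))\lra H^q(V,\BT).
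$$
They commute with restriction, refinement, morphisms of resolutions and
pull-back. They are bijective for $V=X$ if every $\SQ^j$ is acyclic on every
$U_J$ [Go, II.4--5]. (Map $\SQ^*$ to an injective resolution $\SJ^*$ of $\BT$,
and use the quasi-isomorphism $\SJ^*(V)\to\check C^*(\SU\cap V,\SJ)$.)

\setcounter{thm}{1}
\begin{prop}
In each row of the table, $Q^*$ is a complex with periods and $Q^*(X)=F^*/I^*$.
\end{prop}

\begin{proof}
By (i) and (ii), $\SI^*\subset\SF^*$ are resolutions of $\BZ\subset\BR$ by
sheaves acyclic on each $U_J$. Hence $\SQ^*$ is a resolution of $\BT$ by sheaves
acyclic on each $U_J$, and $\SQ^*(U_J)=\SF^*(U_J)/\SI^*(U_J)$. The last equality
gives $Q^*(X)=F^*/I^*$.

Now (ii) and (iii) give periods satisfying (A) and (C). Forms reach $\SQ^*$
through a morphism of resolutions $\SE^*/\BZ\to\SQ^*$, so by naturality the
periods of a closed form do not depend on $\SQ^*$ or on $\SU$. For
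$\SQ^*=\SC^*_\BT$ and $\SU=\{X\}$ they are its integrals, by the identification
in (ii). This proves (B). Property (D) follows from (i) in the first two rows,
is clear in the third, and follows from $(*)$ in the fourth.
\end{proof}

\begin{proof}[\textbf{Proof of the Main Theorem, except for HM}]
Theorem 3.2 now identifies DFS, HS, SHS, GR, CHS and CSCS with $\DC^k(X)$.

Each arrow in (0.1) is made from a refinement, a morphism of resolutions, or the
passage to germs in (ii). So it respects forms and periods, and by Remark 3.4 it
commutes with holonomy. Consequently our isomorphisms agree with those of [HL].
The arrows carry an equation $da=\phi-r$ to an equation of the same kind, so the
divisor class $[r]$ is preserved along with the curvature.

Functoriality also follows from Remark 3.4. It applies to any smooth map
$f:Y\to X$ for CSCS, CHS, SHS and GR, once a good cover of $Y$ refining
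$f^{-1}\SU$ is chosen. For the two theories using currents it applies to open
embeddings; for general $f$ their pull-back is defined through the isomorphism,
as in [HL].
\end{proof}

\begin{rem}
The smaller de Rham--Federer complexes of [HL, \S2], such as the one built from
$L^1_{\rm loc}$-forms, are also covered. They are {\sl subspark complexes}:
$F_0^*\subset F^*$ has the same $E^*$, and $I_0^*\subset I^*$ is a
quasi-isomorphism. By the five lemma $F_0^*/I_0^*\to Q^*(X)$ is a
quasi-isomorphism. So we may replace $Q^*(X)$ by $F_0^*/I_0^*$, keep $Q^*(V)$ for
$V\ne X$, and still have a complex with periods.
\end{rem}

\section{Holonomy Maps}

A chain $c$ defines a current $\rho(c)$ by integration. These currents form the
complex $\wt C_*(X)$ of {\bf current chains}, whose cycles we denote by
$\wt Z_*(X)$. The group $\Hol^k(X)$ of {\bf holonomy maps} consists of the
homomorphisms $\wt Z_k(X)\to\BT$ which satisfy the boundary rule for some smooth
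form $\phi$.

A chain $c$ is {\bf null} if $\rho(c)=0$. Using a cutoff function, one sees that
every form defined near $|c|$ then has integral zero over $c$.

\begin{prop}[de Rham]
Every null cycle is the boundary of a null chain.
\end{prop}

\begin{proof}
Let $z$ be a null $k$-cycle, and take $W$, $g$, $P$ from Lemma 2.1 with $K=|z|$.
All closed forms on $W$ integrate to zero over $z$, so the class of $z$ in
$H_k(W)$ is torsion. The map $H_k(W)\to H_k(X)$ factors through $H_k(P)$, which
is torsion free since $\dim P\le k$. Hence $z$ bounds in $X$.

This conclusion holds for any manifold. Applying it to $W$, we get
$z=\partial b$ for a chain $b$ in $W$. Let $p$ be the prism swept out by $z$
under the homotopy of Lemma 2.1, so that $\partial p=g_*z-z$. Then
$$
z=\partial(g_*b-p).
$$
The $(k+1)$-chain $g_*b$ is null because $g$ has rank $\le k$. The chain $p$ is
null because, by Fubini's theorem, the integral of a form over $p$ is the
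integral over $z$ of a form on $W$.
\end{proof}

\begin{thm}
Composition with $\rho$ is an isomorphism $\Hol^k(X)\cong\DC^k(X)$.
\end{thm}

\begin{proof}
Suppose $\rho(c)$ is a cycle. Then $\partial c$ is null, so
$\partial c=\partial n$ with $n$ null, and $c-n$ is a cycle with the same current
as $c$. Thus $\rho:Z_k(X)\to\wt Z_k(X)$ is onto. Its kernel consists of the
cycles $\partial n$ with $n$ null, and on these any character has the value
$\int_n\phi=0$. So each character descends uniquely to $\wt Z_k(X)$, and the
boundary rule descends with it.
\end{proof}

This isomorphism evidently preserves curvature and commutes with smooth maps.
The proof of the Main Theorem is complete.

\section{Further Spark Complexes}

We close with two complements, neither of which was used above.

\medskip\noindent
{\bf Compatible complexes.} The abstract comparison theorem of [HL, \S1] says
that a spark complex and any subspark complex have the same spark classes. For
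completeness we give the usual mapping cone argument, in quotient form. For
$k\ge0$ the subcomplexes $I^*$ and $E^{>k}$ meet in zero, and (1.1) says that
the group of spark classes is
$$
H^k\bigl(F^*/(I^*\oplus E^{>k})\bigr).
$$
The inclusion of a subspark complex is a quasi-isomorphism on $F^*$ and on
$I^*\oplus E^{>k}$, hence on the quotient.

\medskip\noindent
{\bf Current cochain sparks.} By Proposition 5.1 the kernel of
$\rho:C_*(X)\to\wt C_*(X)$ is acyclic, so $\rho$ is an isomorphism in homology.
Therefore $Q^*(V)=\Hom(\wt C_*(V),\BT)$ is a complex with periods, by the same
check as for Cheeger--Simons sparks. Theorem 3.2 gives the following.

\begin{thm}
The spark classes of degree $k$ of the complex $\Hom(\wt C_*(X),\BT)$ are
canonically isomorphic to $\DC^k(X)$.
\end{thm}

In [HL, \S10] one takes instead $F^*=\Hom(\wt C_*(X),\BR)$ and
$I^*=\Hom(\wt C_*(X),\BZ)$. This would give the same quotient if the groups
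$\wt C_q(X)$ were free. However, an argument in the style of Specker [Sp] shows
that there are too few integer cochains.

\begin{prop}
Let $X=\BR^2/\BZ^2$. Every homomorphism $\wt C_2(X)\to\BZ$ vanishes on the
fundamental current $[X]$. Consequently, for the complex $(F^*,\SE^*(X),I^*)$
just described, no spark has curvature $dx\wedge dy$, although this form is the
curvature of a differential character.
\end{prop}

\begin{proof}
Since $[X]$ is the push-forward of the unit square, it suffices to show that
every homomorphism $r:\wt C_2(\BR^2)\to\BZ$ vanishes on that square. Suppose one
does not. Repeated quartering gives nested closed squares $B$ with $r(B)\ne0$.
They shrink to a point, which we take as the origin.

For such a square $B$ and an integer $n\ge0$, consider the loop which goes
straight from $0$ to a corner of $B$, runs $n$ times around $\partial B$ in the
positive sense, and returns straight to $0$. Parametrize it smoothly on
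$[2^{-j},2^{-j+1}]$, pausing at the ends and at the corners, with a timing that
depends only on $j$ and $n$. Its $C^j$-norm is then at most
$\mathrm{const}(j,n)\cdot\operatorname{diam}B$. Starting with $m_1=1$, choose
inductively a square $B_j$ of our sequence so small that this norm is
$\le2^{-j}$ for all $n\le m_j$, and put
$$
m_{j+1}=2m_j\,|r(B_j)|.
$$
For any integers $0\le n_j\le m_j$ the corresponding loops fit together into one
smooth loop $\gamma:[0,1]\to\BR^2$. The cone $(s,t)\mapsto s\gamma(t)$ is a
smooth chain whose current is $\sum_jn_jB_j$. So all these infinite sums belong
to $\wt C_2(\BR^2)$.

For a sequence $\epsilon$ of zeros and ones, let
$c_\epsilon=\sum_j\epsilon_jm_jB_j$. The tail $\sum_{i>j}\epsilon_im_iB_i$ is
$m_{j+1}$ times a current chain, because $m_{j+1}$ divides $m_i$ for $i>j$.
Hence, if $\epsilon$ and $\epsilon'$ first differ in place $j$,
$$
r(c_\epsilon)-r(c_{\epsilon'})\ \equiv\ \pm\, m_j\,r(B_j)\ \not\equiv\ 0
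\pmod{m_{j+1}}.
$$
The uncountably many integers $r(c_\epsilon)$ are therefore distinct, which is
absurd.

For the last assertion, evaluate a spark equation $da=\phi-r$ on the cycle $[X]$
to get $\int_X\phi=0$. On the other hand $dx\wedge dy$ has integer periods. So
$\partial c\mapsto\int_cdx\wedge dy$ is a well defined $\BT$-valued homomorphism
on boundaries, and it extends to a character since $\BT$ is divisible.
\end{proof}

\end{document}
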